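# Nonlinear Monotone Finite Volume Schemes: Coercivity and Failure of Convergence

Claude

*Autonomous unpublished manuscript*

## Abstract

The purpose of this paper is to decide whether the nonlinear two-point and multipoint flux schemes for diffusion converge on general polyhedral meshes. These schemes are conservative, have consistent fluxes, and preserve positivity or the maximum principle. Their known convergence theorems assume coercivity. We show that this assumption cannot be removed, even for the Laplacian on quasi-uniform meshes with unknowns at the barycentres.

We construct two families of meshes in three dimensions. On the first, whose cells are star-shaped, no sequence of discrete solutions converges uniformly to a smooth, positive, nonharmonic exact solution, however the boundary conditions are discretized. On the second, whose cells are convex hexahedra, a periodic problem with smooth data has positive discrete solutions that fail to converge in $L^1$. For the two-point scheme, even weak convergence fails.

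## 1 Introduction

Finite volume methods for diffusion have long faced a conflict between accuracy and monotonicity. The classical two-point flux produces an M-matrix, but it is consistent only under an orthogonality condition on the mesh. In 1981, Kershaw showed that linear nine-point schemes cannot in general be both consistent and monotone on distorted grids [Ker81].

In 2005, Le Potier [LeP05] and Bertolazzi and Manzini [BM05] avoided this obstruction by giving up linearity. In such schemes, each face carries two consistent fluxes, one computed from each side, and these are combined with weights that depend on the solution. Versions using only cell values followed, first preserving positivity [LSV09, DV09] and then the maximum principle [LSV12]. They have since been developed for porous media simulation [TMT17, ASEF22].

In 2011, Droniou and Le Potier proved convergence of a nonlinear scheme of this general kind under a coercivity assumption [DL11]. Schneider, Agélas, Enchéry and Flemisch then gave a framework covering nonlinear two-point and multipoint schemes on general meshes [SAEF17], later extended to two-phase flow [ASEF22]. These results also assume coercivity. We refer to [Dro14] for a survey.

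### 1.1 Motivation and contributions

Coercivity is an inequality of the form

$$\sum_{\sigma=K|L}F_{K,\sigma}(U)\,(U_K-U_L)\ \ge\ \mathrm{const.}\,\|U\|_{1,h}^2, \tag{1.1}$$

where $F_{K,\sigma}$ is the numerical flux and $\|\cdot\|_{1,h}$ is a discrete $H^1$ seminorm. The construction of the schemes does not guarantee it. However, monotonicity is itself a form of stability, and monotone finite difference schemes converge without any energy estimate [BS91]. It is therefore natural to ask whether (1.1) is only a limitation of the proofs. As far as we know, neither an unconditional convergence theorem nor a counterexample has been given.

We answer this question for the two schemes defined in Section 2.1. Our contributions are:

- Constructing meshes whose cells split into two interlocking families, with every one-sided flux using values from a single family.
- Proving that, on one such mesh, *every* solution of either scheme stays a fixed distance from the exact solution in the maximum norm (Corollary 3.2). No uniqueness or gradient bound is assumed.
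- Proving that convergence also fails in $L^1$, including on a mesh of convex hexahedra (Theorem 4.1).

### 1.2 Outline

Section 2 describes the schemes and meshes, and reduces the equations to a system on two lattices. Section 3 treats the maximum norm, and Section 4 treats a periodic problem in $L^1$. Section 5 lists what remains open. Appendix A verifies the stencils on the hexahedral mesh.

## 2 Numerical schemes and meshes

### 2.1 Preliminaries

We consider the equation

$$-\Delta u+cu=f$$

with a constant $c\ge0$. Each cell $K$ carries one unknown $U_K$ at its barycentre $x_K$. A face is a planar piece of the common boundary of two cells, which are then called neighbours.

Let $\sigma=K|L$ be a face and $n$ its unit normal pointing out of $K$. Write

$$n=\sum_M\alpha_M(x_M-x_K),\qquad \alpha_M\ge0, \tag{2.1}$$

where $M$ runs over the neighbours of $K$. We use the representation minimizing $\sum_M\alpha_M|x_M-x_K|$. Another usual rule orders the neighbours by their angle with $n$ and takes the first admissible triple. It gives the same result on our meshes.

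The one-sided normal derivative is $P_{K,\sigma}=\sum_M\alpha_M(U_M-U_K)$. With $P=P_{K,\sigma}$ and $Q=-P_{L,\sigma}$, the scheme is

$$\sum_\sigma F_{K,\sigma}+c|K|U_K=\int_Kf,\qquad F_{K,\sigma}=-|\sigma|\big(\mu P+(1-\mu)Q\big). \tag{2.2}$$

The weight $\mu$ is chosen in one of two ways.

- The **two-point scheme**, defined for $U\ge0$, uses
$$\mu=\frac{r_L+\eta}{r_K+r_L+2\eta},\qquad r_K=\sum_{M\ne L}\alpha_MU_M,$$
with $r_L$ defined symmetrically.
- The **multipoint scheme** uses
$$\mu=\frac{|Q|+\eta}{|P|+|Q|+2\eta}.$$

We set $\mu=1/2$ if the denominator vanishes. The basic schemes have $\eta=0$. Since implementations often regularize the weights, we allow any $\eta\ge0$, possibly depending on the mesh size. Both schemes satisfy $F_{K,\sigma}=-F_{L,\sigma}$, and their fluxes are exact for affine functions.

### 2.2 A system on two lattices

For $d\in\{1,3\}$, let

$$\Lambda_0=h\mathbb Z^d,\qquad \Lambda_1=\Lambda_0+\tfrac h2(1,\dots,1).$$

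Let $D_i^\pm$ be the forward and backward difference quotients with step $h$. Put $D_i^2=D_i^+D_i^-$ and $\Delta_h=\sum_iD_i^2$. These operators act on each lattice separately.

Let $T_i$ be the set of vectors whose $i$-th entry is $0$ and whose other entries are $\pm1$. Thus $T_1=\{0\}$ when $d=1$. For a node $z$ and $\tau\in T_i$, define

$$y_\pm=z+\tfrac h2(\tau\pm e_i),\qquad P_\pm=D_i^\pm U(z),\qquad Q=D_i^+U(y_-).$$

The nodes $y_\pm$ lie in the lattice not containing $z$. Writing $\langle\cdot\rangle$ for the average over $\tau\in T_i$, we consider, for $z\in\Lambda_t$, the equation

$$-k_t\Delta_hU-\frac mh\sum_i\big\langle\mu_+(P_+-Q)-\mu_-(P_--Q)\big\rangle=\theta_t(f_z-cU). \tag{2.3}$$

Here $f_z=f(z)+O(h)$. The two-point weights are

$$\mu_\pm=\frac{\beta U(y_\pm)+U(y_\mp)+\eta}{\beta U(y_\pm)+U(y_\mp)+\beta U(z)+U(z\pm he_i)+2\eta}, \tag{2.4}$$

and the multipoint weights are $\mu_\pm=(|Q|+\eta)/(|P_\pm|+|Q|+2\eta)$. We put $\kappa_t=k_t+m/2$ and use the following constants.

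| Mesh | $d$ | $k_0,k_1$ | $m$ | $\theta_0,\theta_1$ | $\kappa_0,\kappa_1$ | $\beta$ |
|---|---|---|---|---|---|---|
| Cross | 3 | 2, 18 | 12 | 5, 27 | 8, 24 | 0 |
| Hexahedral | 1 | 32, 98 | 230 | 150, 210 | 147, 213 | 17 |

In both rows,

$$\kappa_0+\kappa_1=\theta_0+\theta_1,\qquad \kappa_0\ne\theta_0,\qquad q:=\frac{\sqrt d\,m}{k_1+m}<1. \tag{2.5}$$

**Example 2.1.** If all weights are replaced by $1/2$, then (2.3) becomes $-\kappa_t\Delta_hU=\theta_t(f_z-cU)$. The sum of the two equations is consistent, which reflects conservation, but each lattice solves the wrong equation. Our task is to show that the nonlinear weights cannot repair this, even by oscillating at the scale of the mesh.

### 2.3 The cross mesh

For $0<w<1$, let

$$J_w=\big\{x\in[-\tfrac12,\tfrac12]^3:\ |x_i|\le w/2\text{ for at least two indices }i\big\}.$$

This is the union of three perpendicular bars. It has barycentre $0$ and volume $w^2(3-2w)$, and it is star-shaped with respect to every point of its central cube.

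Put $w_0=1/4$ and $w_1=3/4$. The *cross mesh* has the cells $z+hJ_{w_t}$ for $z\in\Lambda_t$. These tile $\mathbb R^3$. Indeed, almost every real number is either within $1/8$ of an integer or within $3/8$ of a half-integer, but not both. Exactly one of these alternatives holds for a majority of the three coordinates.

**Lemma 2.2.** *On the cross mesh, (2.2) is equivalent to (2.3) with the first row of constants, after rescaling $\eta$.*

*Proof.* Consider the cell at $z\in\Lambda_t$. Every face has normal $n=\pm e_i$. The faces with normal $n$ are:

- a square of area $w_t^2h^2$, shared with the cell at $z+hn$;
- for each $\tau\in T_i$, two rectangles of total area $w_0w_1h^2/2=3h^2/32$, shared with the cell at $z+\frac h2(\tau+n)$.

By the triangle inequality, the minimizer in (2.1) uses only the neighbour $z+hn$. Hence $P_{K,\sigma}=(U(z+hn)-U(z))/h$ on all these faces.

On a square, the two one-sided derivatives agree. The six squares therefore contribute $-w_t^2h^3\Delta_hU$ to (2.2). The rectangles with normal $\pm e_i$ shared with $y_\pm$ contribute

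$$\mp\tfrac3{32}h^2\big(Q+\mu_\pm(P_\pm-Q)\big).$$

The two cell volumes are $5h^3/32$ and $27h^3/32$. Summing and multiplying by $32/h^3$ gives (2.3). ∎

### 2.4 The hexahedral mesh

Let $v_0$ be the $28$-periodic function that increases linearly from $3$ to $12$ on $[0,14]$ and decreases linearly to $3$ on $[14,28]$. Let $v_1=18-v_0$. For $(i,j,l)\in\mathbb Z^3$ and $t=i\bmod2$, define $K_{ijl}$ by

$$|x_1+3x_2-9i-10j|\le\tfrac12v_t(x_3),\qquad |x_2-3j|\le\tfrac32,\qquad 14l\le x_3\le14(l+1).$$

These convex hexahedra tile $\mathbb R^3$. The first two coordinates of the barycentre are $(9i+j,3j)$.

The side $x_2=3j+\frac32$ is divided into three faces. They are shared with $K_{i-2,j+1,l}$, $K_{i-1,j+1,l}$ and $K_{i,j+1,l}$, whose offsets in the variable $x_1+3x_2$ are $-8$, $1$ and $10$. At height $x_3$, the first and third faces have widths $(v_t-8)_+$ and $(v_t-10)_+$. Integration gives the following areas, divided by $14$.

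| | Offset $-8$ | Offset $1$ | Offset $10$ | Total |
|---|---|---|---|---|
| $t=0$ | $16/18$ | $115/18$ | $4/18$ | $15/2$ |
| $t=1$ | $49/18$ | $115/18$ | $25/18$ | $21/2$ |

The opposite side is symmetric. The cell volume is $42$ times the last column.

The vectors $a=(1,3,0)$ and $b=(-17,3,0)$ join the barycentre to those of the neighbours with offsets $10$ and $-8$. Both neighbours belong to the same family $t$. The following fact is proved in Appendix A.

**Lemma 2.3.** *For $n=\pm e_2$, the representation (2.1) is $n=\pm(17a+b)/54$. For all other faces, it uses only the directions $\pm a$ and $\pm e_3$.*

The *hexahedral mesh* is this tiling scaled by $\lambda=\sqrt{10}\,h/54$. On it, we put $s=(x_2-3x_1)/\sqrt{10}$. This coordinate equals $-ih/2$ at the barycentre of $\lambda K_{ijl}$.

**Lemma 2.4.** *Suppose that $f$ depends only on $s$ and that $U_K$ depends only on $s(x_K)$. On the hexahedral mesh, (2.2) is then equivalent to (2.3) with the second row of constants, after rescaling $\eta$.*

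*Proof.* Since $s$ is constant along $a$ and $e_3$, only faces with normal $\pm e_2$ carry flux. On these faces, $P_{K,\sigma}=\pm D^\pm U/\sqrt{10}$.

The fluxes to the neighbours at $\pm\lambda a$ cancel, by conservation and translation invariance. On the faces shared with the neighbours at $\pm\lambda b$, the two one-sided derivatives agree. The remaining two neighbours correspond to $y_\pm$, and Lemma 2.3 gives (2.4) with $\beta=17$.

Denote the first, second and last entries in a row of the area table by $\tilde k$, $\tilde m$ and $\bar v$. Then (2.2) reads

$$-\frac{14\lambda^2}{\sqrt{10}}\Big(\tilde khD^2U+\tilde m\big[\mu_+(P_+-Q)-\mu_-(P_--Q)\big]\Big)=42\lambda^3\bar v\,(f_z-cU).$$

The cell average $f_z$ depends only on $i$. Multiplying by $36\sqrt{10}/(14\lambda^2h)$ gives (2.3), with $k_t=36\tilde k$, $m=36\tilde m$ and $\theta_t=20\bar v$. ∎

**Remark 2.5.** On both meshes, a function that is constant on each family has zero flux through every face. In particular, (1.1) fails with periodic boundary conditions. This alone does not disprove convergence, since (1.1) is only a sufficient condition.

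## 3 Failure of uniform convergence

The main result of this section applies to either row of constants and to either scheme.

**Theorem 3.1.** *Let $B\subset\mathbb R^d$ be an open ball. Let $u$ be $C^3$ near $\overline B$, with $\Delta u\not\equiv0$ in $B$, and put $f=-\Delta u+cu$. For the two-point scheme, assume also that $u>0$ in $B$. There exist $\epsilon_0,h_0>0$ such that, for all $h<h_0$ and $\eta\ge0$, every $U$ satisfying (2.3) at the nodes in $B$ obeys*

$$\max_{z\in B\cap(\Lambda_0\cup\Lambda_1)}|U(z)-u(z)|\ge\epsilon_0.$$

Only interior equations are involved, so Lemma 2.2 gives the following consequence.

**Corollary 3.2.** *Suppose the meshes of a three-dimensional domain agree with the cross meshes near $\overline B$, and the exact solution is as in Theorem 3.1. Then no sequence of solutions of either scheme converges to it uniformly on $B$ as $h\to0$. This holds for any boundary conditions and any discretization of them.*

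We prove the theorem by contradiction. Suppose that, along a sequence $h\to0$, the error $E=U-u$ satisfies

$$\epsilon:=h+\max_B|E|\to0.$$

After shrinking $B$, we may assume that $\Delta u\ne0$ on $\overline B$ and, for the two-point scheme, that $u>0$ on $\overline B$. Below, $h$ is sufficiently small and all constants are independent of $h$ and $\eta$.

### 3.1 Localization

Fix $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta=1$ on a smaller ball $B'$. Define

$$\|V\|_t^2=h^d\sum_{\Lambda_t}V^2,\qquad N_t=\sum_i\|D_i^+(\zeta E)\|_t^2.$$

**Lemma 3.3.** *For nodes with $|y-z|\le3h$,*

$$\zeta(z)|D_i^\pm E(y)|\le|D_i^\pm(\zeta E)(y)|+C\epsilon. \tag{3.1}$$

*Moreover, if $\omega$ is uniformly bounded near the support of $\zeta$, then*

$$h^d\sum_{\Lambda_t}\omega\,|D_i^+(\zeta E)|^2=-h^d\sum_{\Lambda_t}\zeta^2E\,D_i^-(\omega D_i^+E)+O(\epsilon^2). \tag{3.2}$$

*Proof.* The function $(\zeta-\zeta(z))E$ is $O(h\epsilon)$ at $y$ and $y\pm he_i$. This gives (3.1). For (3.2), let a prime denote translation by $he_i$. Apply the identity

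$$(\zeta'E'-\zeta E)^2=(E'-E)(\zeta'^2E'-\zeta^2E)+EE'(\zeta'-\zeta)^2$$

and sum by parts. ∎

### 3.2 The two-point scheme

We use a discrete version of the Caccioppoli estimate for small solutions of elliptic systems with quadratic growth (cf. [Gia83]).

*Proof of Theorem 3.1 for the two-point scheme.* Put $\nu_\pm=\mu_\pm-\frac12$. Let $G(z)$ be the maximum of $|D_j^\pm E(y)|$ over all $j$ and all nodes $y$ of either lattice with $|y-z|\le3h$.

The weight (2.4) is a function of four values of $U$, and it equals $1/2$ when they coincide. It is Lipschitz on compact subsets of $(0,\infty)^4$, uniformly in $\eta$. Corresponding arguments of $\mu_+(z)$, $\mu_-(z)$ and $\mu_+(z-he_i)$ are values on the same lattice, at most two steps apart. Near the support of $\zeta$, we therefore have

$$|\nu_\pm|\le C\epsilon,\qquad |\nu_+(z)-\nu_-(z)|+|\nu_+(z-he_i)-\nu_-(z)|\le Ch(1+G(z)). \tag{3.3}$$

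Equation (2.3) can be written as

$$-\kappa_t\Delta_hU-\frac mh\sum_i\big\langle\nu_+(P_+-Q)-\nu_-(P_--Q)\big\rangle=-\theta_t\Delta u+O(\epsilon).$$

Substitute $U=u+E$ in $P_\pm$ and $Q$, leaving the weights unchanged. The contribution of $u$ to $P_\pm-Q$ is $O(h)$, so its contribution to the bracket is $O(h\epsilon)$. The contribution of $E$ to the bracket is exactly

$$hD_i^-(\nu_+D_i^+E)(z)+\big(\nu_+(z-he_i)-\nu_-(z)\big)D_i^-E(z)-\big(\nu_+(z)-\nu_-(z)\big)D_i^+E(y_-).$$

Set $\omega_i=\kappa_t+m\langle\nu_+\rangle=\kappa_t+O(\epsilon)$. By (3.3),

$$-\sum_iD_i^-(\omega_iD_i^+E)=(\kappa_t-\theta_t)\Delta u+S,\qquad |S|\le C(\epsilon+G+G^2). \tag{3.4}$$

Let $N=N_0+N_1$ and $Y=\|\zeta G\|_0^2+\|\zeta G\|_1^2$. By (3.1), $Y\le C(N+\epsilon^2)$. Multiply (3.4) by $h^d\zeta^2E$, sum over both lattices, and apply (3.2). This gives

$$N\le C\epsilon(1+Y)\le C\epsilon(1+N).$$

Hence $N\to0$ and $Y\to0$.

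Now multiply (3.4) by $h^d\zeta^2$ and sum over $\Lambda_0$ only. We have $|D_i^+(\zeta^2)(z)|\le C(\zeta(z)+\zeta(z+he_i))$, so summation by parts bounds the left side by $C\sqrt Y$. The term containing $S$ is $O(\epsilon+\sqrt Y+Y)$. In the limit,

$$(\kappa_0-\theta_0)\int\zeta^2\Delta u=0.$$

This is impossible, since $\kappa_0\ne\theta_0$ and $\Delta u$ has a strict sign on $B$. ∎

### 3.3 The multipoint scheme

The multipoint weights depend on ratios of difference quotients, so uniform convergence does not force them towards $1/2$. We use a comparison argument of Barles–Souganidis type instead [BS91]. As in the treatment of nonlocal terms in [Azi17, Chapter 4], monotonicity is required only with the coupling term frozen, and the limit of that term is identified separately. Here the coupling term is $Q$.

Three lemmas prepare the proof. The first gives the monotonicity.

**Lemma 3.4.** *For the multipoint scheme, (2.3) has the form*

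$$-\sum_i\gamma_iD_i^2U=\theta_t(f_z-cU),\qquad k_t\le\gamma_i\le k_t+2m, \tag{3.5}$$

*where $\gamma_i$ depends on $U$. The left side is a continuous, odd function of $U$.*

*Moreover, fix $p\ne0$. If $P_\pm$ and all the values $Q$ in direction $i$ equal $p+O(\delta)$, then $\gamma_i=\kappa_t+O(\delta)$ as $\delta\to0$, uniformly in $\eta$.*

*Proof.* The function $H(P,Q)=\mu P+(1-\mu)Q$ is continuous and odd. For $P\ne0$, differentiation gives

$$\partial_PH=\begin{cases}2\mu^2,&PQ\ge0,\\[1mm] \dfrac{2\eta(|Q|+\eta)}{(|P|+|Q|+2\eta)^2},&PQ<0.\end{cases}$$

Thus $0\le\partial_PH\le2$. The bracket in (2.3) equals

$$H(P_+,Q)-H(P_-,Q)=\chi\,hD_i^2U,$$

where $\chi$ is the mean of $\partial_PH(\cdot,Q)$ between $P_-$ and $P_+$. If $P_+=P_-$, we take $\chi=1/2$. Then (3.5) holds with $\gamma_i=k_t+m\langle\chi\rangle$. Under the last hypothesis, $\mu=\frac12+O(\delta)$ on the whole interval, so $\chi=\frac12+O(\delta)$. ∎

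The second lemma controls the coupling term. Its proof uses the inequality $q<1$ in (2.5), which is a condition of Cordes type [Cor56].

**Lemma 3.5.** *Along the sequence under consideration, $N_1\to0$.*

*Proof.* We work on $\Lambda_1$. Let $X^2=\sum_i\|\zeta^2D_i^2E\|_1^2$. By (3.5), $\sum_i\gamma_iD_i^2E$ is bounded and $|\gamma_i-(k_1+m)|\le m$. Therefore

$$\|\zeta^2\Delta_hE\|_1\le C+qX.$$

For finitely supported $V$, Parseval's identity gives $\sum_i\|D_i^2V\|_1^2\le\|\Delta_hV\|_1^2$, since the symbols of the operators $D_i^2$ are all nonpositive. We apply this to $V=\zeta^2E$. The product rule reads

$$D_i^2(\zeta^2E)-\zeta^2D_i^2E=D_i^+(\zeta^2)D_i^+E+D_i^-(\zeta^2)D_i^-E+E\,D_i^2(\zeta^2).$$

By (3.1), the right side has norm at most $C(\sqrt{N_1}+\epsilon)$. Consequently,

$$X\le qX+C(1+\sqrt{N_1}).$$

Since $q<1$, identity (3.2) with $\omega=1$ now yields

$$N_1\le C\epsilon X+C\epsilon^2\le C\epsilon(1+\sqrt{N_1}).$$

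The claim follows. ∎

Lemma 3.5 controls $Q$ at most nodes, but not necessarily at a given maximum point. We therefore need many maximum points. The next lemma supplies them. It is the counting step of the discrete Aleksandrov principle (cf. [KT90]).

**Lemma 3.6.** *Let $Z\subset\Lambda_t$ and $C_0,\rho>0$. Suppose that $\sum_i\gamma_iD_i^2W\ge-C_0$ on $Z$, with $\gamma_i\ge1$. Suppose also that, for each $\xi\in[-\rho,\rho]^d$, the function $W(z)-\xi\cdot z$ has a local maximum on $\Lambda_t$ at some $z_\xi\in Z$. Then*

$$|D_i^\pm W(z_\xi)-\xi_i|\le C_0h,$$

*and there are at least $(2\rho/(C_0h))^d$ distinct points $z_\xi$.*

*Proof.* At $z_\xi$ we have $D_i^+W\le\xi_i\le D_i^-W$ for every $i$. All the numbers $D_i^2W$ are thus nonpositive, and the hypothesis gives $D_i^2W\ge-C_0$. The interval $[D_i^+W,D_i^-W]$ has length at most $C_0h$. Hence the slopes $\xi$ belonging to any one node lie in a box of volume at most $(C_0h)^d$. These boxes cover $[-\rho,\rho]^d$. ∎

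*Proof of Theorem 3.1 for the multipoint scheme.* Choose $\bar x\in B'$ such that, for each $i$, either $\partial_iu(\bar x)\ne0$ or $\partial_iu$ vanishes near $\bar x$. Such a point exists because each of these $d$ conditions holds on a dense open set.

Fix a small $\delta>0$ and a radius $r\le\delta$ with $B_{2r}(\bar x)\subset B'$. Put

$$W(z)=E(z)-\delta|z-\bar x|^2,\qquad \rho=\frac{\delta r}{4\sqrt d}.$$

For $\xi\in[-\rho,\rho]^d$, maximize $W(z)-\xi\cdot(z-\bar x)$ over $\Lambda_0\cap B_r(\bar x)$. This function is at least $-C\epsilon$ at a node nearest to $\bar x$. It is at most $\epsilon-\delta r^2/8$ where $|z-\bar x|\ge r/2$. For small $h$, the maximizer is therefore a local maximum on $\Lambda_0$.

By (3.5), Lemma 3.6 applies and gives at least $c_\delta h^{-d}$ such maximizers, with $c_\delta>0$ independent of $h$. On the other hand, the number of nodes $z\in\Lambda_0\cap B_r(\bar x)$ with $|D_i^+E(y_-)|>\delta$ for some $i$ and $\tau$ is at most

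$$C\delta^{-2}N_1h^{-d}=o(h^{-d}).$$

For small $h$, we can thus select a maximizer $z$ outside this exceptional set. At $z$, Lemma 3.6 and the choice of $z$ give

$$P_\pm=\partial_iu(\bar x)+O(\delta),\qquad Q=\partial_iu(\bar x)+O(\delta),$$

with constants independent of $\delta$.

If $\partial_iu(\bar x)\ne0$, then $\gamma_i=\kappa_0+O(\delta)$ by Lemma 3.4. Otherwise $D_i^2u(z)=\partial_i^2u(\bar x)=0$ for small $\delta$. In both cases,

$$\gamma_iD_i^2u(z)=\kappa_0\,\partial_i^2u(\bar x)+O(\delta).$$

Since $D_i^2W(z)\le0$, we also have $D_i^2U(z)\le D_i^2u(z)+2\delta$. Equation (3.5) then implies

$$\theta_0\Delta u(\bar x)=\sum_i\gamma_iD_i^2U(z)+O(\delta)\le\kappa_0\Delta u(\bar x)+O(\delta).$$

Letting $\delta\to0$ gives $(\kappa_0-\theta_0)\Delta u(\bar x)\ge0$. The scheme is odd, so the same argument applies to $(-U,-u,-f)$ and gives the opposite inequality. Hence $\Delta u(\bar x)=0$, a contradiction. ∎

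## 4 Failure of convergence in the mean

Convergence theorems based on coercivity are stated in $L^2$. We now rule out convergence in that sense as well, and show that the discrete solutions in question exist. Periodic boundary conditions avoid any choice of boundary discretization.

Let $1/h$ be a positive integer. For the cross mesh, take the unit cube as the period box and put $s=x_1$. For the hexahedral mesh, take the box with side lengths $\frac{\sqrt{10}}{54}(18,54,28)$, with $s$ as in Section 2.4. In both cases, the mesh and $\cos2\pi s$ are periodic. For $0<A<1$, consider

$$u-\Delta u=1+A\cos2\pi s,\qquad\text{whose solution is}\qquad u=1+\frac{A\cos2\pi s}{1+4\pi^2}. \tag{4.1}$$

We identify a discrete solution with the corresponding piecewise constant function. We call it *planar* if $U_K$ depends only on $s(x_K)$.

**Theorem 4.1.** *On either family of meshes, the following statements hold for (4.1).*

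1. *If $A$ is sufficiently small, the two-point scheme has positive planar solutions $U^h$ with*
$$\liminf_{h\to0}\int(U^h-u)\cos2\pi s\,dx>0.$$
2. *The multipoint scheme has a positive planar solution for every $h$. Every sequence of planar solutions satisfies*
$$\liminf_{h\to0}\|U^h-u\|_{L^1}>0.$$
*On the cross mesh, this holds for every sequence of solutions, planar or not.*

*Proof.* By Lemmas 2.2 and 2.4, planar solutions on either mesh are the $1$-periodic solutions of (2.3) with $d=1$ and the corresponding values of $k_t,m,\theta_t,\beta$.

*(1)* Write $U=1+V$ and $\mathcal LV=-\kappa_tD^2V+\theta_tV$. The equations become

$$\mathcal LV=\theta_t(f_z-1)+R[V],\qquad R[V]=m\Big(\nu_+D^2V+\frac{\nu_+-\nu_-}{h}(P_--Q)\Big).$$

Use the norm $\|V\|_*=\max|V|+\max|D^2V|$. The first differences sum to zero over a period of each lattice, so $\max|D^\pm V|\le\max|D^2V|$. The Lipschitz property of (2.4) then gives

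$$\max|R[V]|\le C\|V\|_*^2\qquad\text{whenever }\|V\|_*\le\tfrac12.$$

The discrete maximum principle, together with the equation $\mathcal LV=g$, gives $\|\mathcal L^{-1}g\|_*\le C\max|g|$.

For small $A$, the continuous map $V\mapsto\mathcal L^{-1}(\theta_t(f_z-1)+R[V])$ therefore sends a ball $\|V\|_*\le C_1A\le\frac12$ into itself. Here $C_1$ is independent of $h$, $\eta$ and $A$. Brouwer's theorem provides a fixed point. On $\Lambda_t$, it satisfies

$$V(z)=A\,\Phi(\kappa_t/\theta_t)\cos2\pi z+O(A^2+Ah),\qquad \Phi(r)=\frac1{1+4\pi^2r}.$$

Family $t$ occupies the volume fraction $p_t=\theta_t/(\theta_0+\theta_1)$. The mean of $(U^h-u)\cos2\pi s$ over the box is thus

$$\frac A2\Big(\sum_tp_t\Phi(\kappa_t/\theta_t)-\Phi(1)\Big)+O(A^2)+o(1).$$

By (2.5), the two ratios $\kappa_t/\theta_t$ are distinct and $\sum_tp_t\kappa_t/\theta_t=1$. Since $\Phi$ is strictly convex, the term in parentheses is positive. The claim follows for small $A$.

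*(2)* For fixed $h$, consider the continuous map

$$U\mapsto U+\rho\Big(\sum_i\gamma_iD_i^2U+\theta_t(f_z-U)\Big).$$

For small $\rho>0$, each new value is a convex combination of old values and $f_z$. The set of planar grid functions with values in $[1-A,1+A]$ is therefore invariant, and Brouwer's theorem gives a solution.

Now let $U$ be any periodic solution of (2.3), with $d=1$, or with $d=3$ on the cross mesh. Evaluating (3.5) at its extrema shows that $1-A\le U\le1+A$. For small $h$, Theorem 3.1 gives a node $z_0$ with $|E(z_0)|\ge\epsilon_0$. After changing the signs of $U$, $u$ and $f$ if necessary, we have $E(z_0)\ge\epsilon_0$.

Extend $E$ periodically. For $|\xi|^2\le2\epsilon_0$, maximize

$$E(z)-|z-z_0|^2-\xi\cdot(z-z_0)$$

over the lattice containing $z_0$. Since $E$ is uniformly bounded, every maximizer lies within a fixed distance of $z_0$. It also satisfies

$$E(z)\ge\epsilon_0+|z-z_0|^2+\xi\cdot(z-z_0)\ge\epsilon_0-\tfrac14|\xi|^2\ge\tfrac12\epsilon_0.$$

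By (3.5) and Lemma 3.6, there are at least $C^{-1}h^{-d}$ such nodes. They lie in a bounded number of periods. Hence $|U-u|\ge\epsilon_0/4$ on a fixed positive fraction of the box for all small $h$. ∎

## 5 Summary and future work

We have shown that the cell-centred nonlinear two-point and multipoint schemes (2.2) do not converge on general quasi-uniform polyhedral meshes. The failure occurs for the Laplacian with smooth positive data, and regularizing the weights does not remove it. On both meshes, the total flux balance is consistent, but the stencils divide it incorrectly between two families of cells. A convergence theorem for these schemes must therefore keep some additional hypothesis, such as (1.1).

The following questions are not answered here:

- Our meshes use two interlocking three-dimensional networks. We do not know whether convergence can fail on convex planar meshes or on conforming tetrahedral meshes.
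- We do not treat schemes that interpolate vertex values, or schemes that force the cell across each face into its one-sided stencil, as in [DL11].
- On the hexahedral mesh, we have not excluded a convergent sequence of solutions that break the symmetry of the data. For the two-point scheme on the cross mesh, we have not excluded additional solutions that converge in $L^1$ but not uniformly.

## Appendix A. Stencils on the hexahedral mesh

*Proof of Lemma 2.3.* We work with the unscaled tiling. In the layer $0\le x_3\le14$, the barycentres of the two families have heights $14\cdot\frac35$ and $14\cdot\frac37$, which differ by $12/5$.

After a reflection in $x_3$, we may assume that the cell narrows upwards. Its neighbours in the same family lie in the directions $\pm a$, $\pm b$ and $\pm e_3$. Its four other neighbours lie at

$$\pm\tfrac12(a+b)+\tfrac{12}5e_3,\qquad \pm\tfrac12(a-b)+\tfrac{12}5e_3. \tag{A.1}$$

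Each vector in (A.1) has length greater than $8.8$. The outward normals are positive multiples of

$$\pm e_3,\qquad \pm e_2,\qquad \pm a+\tfrac9{28}e_3.$$

The case $\pm e_3$ follows from the triangle inequality. For the others, a half-turn about the vertical axis reduces us to the plus signs.

Suppose a linear functional $\psi$ satisfies $\psi(v)\le|v|$ for every neighbour vector $v$. Then every representation (2.1) has cost at least $\psi(n)$. Equality holds exactly when only vectors with $\psi(v)=|v|$ are used.

For $e_2=(17a+b)/54$, define $\psi$ by

$$\psi(a)=|a|=\sqrt{10},\qquad \psi(b)=|b|=\sqrt{298},\qquad \psi(e_3)=-\tfrac23.$$

On (A.1), we have $\psi\le(\sqrt{10}+\sqrt{298})/2-8/5<8.7$. Thus $\psi(v)\le|v|$ for all neighbour vectors, with equality only for $a$ and $b$.

For $a+\frac9{28}e_3$, define $\psi$ by

$$\psi(a)=\sqrt{10},\qquad \psi(b)=0,\qquad \psi(e_3)=1.$$

On (A.1), we have $\psi<4$. Equality now holds only in the directions $a$ and $e_3$. In each case the two directions are linearly independent, so the minimizer is unique. ∎

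**Remark A.1.** Ordering the neighbours by angle gives the same stencils. For $e_2$, the three closest directions are $a$, $\frac12(a+b)+\frac{12}5e_3$ and $b$, and the middle one receives coefficient zero. For $a+\frac9{28}e_3$, the four closest are, in order, $a$, $\frac12(a-b)+\frac{12}5e_3$, $-b$ and $e_3$. The first triple requires a negative coefficient on $-b$. The next triple replaces $-b$ by $e_3$ and gives the representation above.
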